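\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}

\tikzset{ov/.style={preaction={draw=white,line width=4pt}}}
\newcommand{\smalltangle}{
\draw (4,0)--(4,5)--(.78,4)--(.78,3)--(2.5,2)--(2.5,1)
  --(.55,2)--(.55,5)--(4,6)--(4,7) arc (0:180:1.5);
\draw (3,7) arc (0:180:.5);
\foreach \x in {1,2,3} {\draw[ov] (\x,0)--(\x,7);}
\draw[ov] (.866,2.95)--(2.328,2.1);}

\begin{document}
\title{Local minima in the width complex from a single lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zupan showed that the width complex of the unknot has a local minimum that is not global, and deduced that the width complex of every knot has infinitely many.  We give an elementary proof of both results.  Our unknot has three thick levels, all taken from one explicit tangle, and one 3-coloring of a trefoil arc shows that none of them is reducible.
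\end{abstract}

\maketitle

\section{Introduction}
Gabai's width \cite{gabai} measures a position of a knot by counting its intersections with level spheres.  Schultens \cite{complex} assembles the positions of a knot, together with the elementary moves that lower their width, into the width complex.  Two of her questions may be put as follows.

\medskip
\noindent\textbf{Question A.} \emph{Is there a position of a knot that admits no such move and yet does not have least width?}

\medskip
\noindent\textbf{Question B.} \emph{Can every position be brought to one of least width by a sequence of such moves?}

\medskip
Scharlemann \cite[Question 3.5]{schar} had asked a version of Question B for the unknot.  Zupan \cite{zupan} answers yes to A and no to B.  He finds a non-global local minimum for the unknot and then, by taking connected sums, infinitely many for each knot.  Non-global local minima with only one thick level were later found for certain nontrivial knots by Ozawa and Takao \cite{ot} and by Jang, Kobayashi, Ozawa and Takao \cite{jkot}.

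Zupan's unknot has five thick levels.  Four are treated by completing a tangle to a cable of the trefoil and applying two earlier theorems, one on the bridge number of such cables and one on their thin positions.  The fifth needs a separate argument with an auxiliary link.  We prove his existence theorem using a different embedding, which has three thick levels and width $78$.  A single short lemma handles all three levels, and the only outside result required is the Wirtinger presentation.

Two ideas are taken from \cite{zupan}: repeating a tangle at different heights while ignoring the vertical strands beside it, and the connected sum argument of Section 5.  The colorings are those of Fox \cite{fox}, and the isotopy that unties our example is a form of the classical light bulb trick.

\section{Definitions}
Let $h:S^3\to\R$ be the standard height function.  We work in $\R^3\subset S^3$ with $h=z$, and draw diagrams in the $(x,z)$-plane.  A \emph{position} of a knot $K$ is an embedding $k$ of $K$ on which $h$ is Morse, with distinct critical values.  Take one level sphere between each two consecutive critical values.  The \emph{width} $w(k)$ is the total number of points in which these spheres meet $k$.  Its least value over all positions is $w(K)$, and a position attaining it is a \emph{thin position}.

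One of the chosen spheres is a \emph{thick level} if the critical point just below it is a minimum and the one just above it is a maximum.  It is a \emph{thin level} if the reverse holds.  The thin levels cut $S^3$ into \emph{pieces}, each containing one thick level.

Let $A$ be the thick level in a piece $M$.  It cuts $k\cap M$ into monotone arcs, \emph{upper arcs} with one maximum, and \emph{lower arcs} with one minimum.  An \emph{upper disk} is an embedded disk in the interior of $M$ that meets $k$ exactly in an upper arc, contained in its boundary, and meets $A$ exactly in the complementary arc of its boundary.  \emph{Lower disks} are defined in the same way.

We also use these terms for \emph{tangles}, that is, unions of disjoint properly embedded arcs (\emph{strings}) in the ball $H=\{h\geq 0\}$.

\section{The width complex}
\begin{defn}
A lower disk $D$ and an upper disk $E$ at a thick level $A$ form a \emph{reducing pair} if $D\cap E$ is one point of $k$ or is empty.  A thick level with no reducing pair is \emph{strongly irreducible}.
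\end{defn}

A reducing pair guides an isotopy supported near $D\cup E$.  If the disks meet, we push both arcs into $A$ and tilt their union, which cancels the minimum against the maximum.  This is a \emph{Type I move}.  If they are disjoint, we push the lower arc to just above $A$ and the upper arc to just below $A$.  This is a \emph{Type II move}.  The first move deletes two terms from the sum defining the width, and the second lowers one term by $4$.  In particular, all thick levels of a thin position are strongly irreducible.

The vertices of the \emph{width complex} of $K$ are its positions, up to isotopies of $S^3$ that match up the thick and thin levels.  Its directed edges are given by the two moves, and a \emph{local minimum} is a vertex with no outgoing edge.  So a position whose thick levels are all strongly irreducible is a local minimum.  In \cite{zupan} the disks are also required to have no interior critical points.  Such disks are among ours, so this conclusion holds under either convention.

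\section{A local minimum for the unknot}
We begin with a test for strong irreducibility.  Given two strings $\kappa$ and $u$ of a tangle, say that $\kappa$ \emph{catches} $u$ if $u$ cannot be homotoped in $H-\kappa$, with its endpoints fixed, into $\partial H$.

\begin{lemma}\label{catch}
Suppose that a tangle with at least two strings has exactly one minimum, lying below all its maxima.  If the string $\kappa$ containing the minimum catches every other string, then the thick level $A$ is strongly irreducible.
\end{lemma}
\begin{proof}
A move of either type is an isotopy of $H$ fixing $\partial H$, so afterwards $\kappa$ would still catch every other string.

A Type I move leaves $\kappa$ with a single critical point.  Then $\kappa$ is unknotted and $H-\kappa$ deformation retracts to $\partial H-\kappa$, so $\kappa$ catches nothing.

Both upper arcs of $\kappa$ meet the only lower arc, so a Type II move uses the upper arc of another string $u$.  After the move, $u$ lies between $\partial H$ and $A$, where $\kappa$ now consists of two monotone arcs.  The complement of $\kappa$ in this region is a product $(\partial H-\kappa)\times I$, so $u$ is not caught.
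\end{proof}

Next we construct a tangle $T$, the part of Figure \ref{unknotfig} above the level $B_2$.  For $i=1,\dots,8$, let \emph{leg $i$} be the segment $x=i$, $0\leq z\leq 7$, with \emph{foot} $(i,0)$.  Join the tops of the legs by disjoint upper semicircles in the pairs
\[ \{1,8\},\quad \{2,7\},\quad \{3,4\},\quad \{5,6\}. \]
Replace the part $5\leq z\leq 6$ of leg 8 by the polygonal path
\begin{multline*}
(8,6)\xrightarrow{\ e_1\ }(-1,5)\longrightarrow(-1,2)\xrightarrow{\ e_4\ }(\tfrac92,1)\\
\longrightarrow(\tfrac92,2)\xrightarrow{\ e_3\ }(0,3)\longrightarrow(0,4)\xrightarrow{\ e_2\ }(8,5),
\end{multline*}
which we call the \emph{lasso}.  Its four slanted edges are numbered from top to bottom, and they cross the legs as follows:
\begin{itemize}
\item $e_1$ and $e_2$ pass in front of legs $4,5$ and behind legs $1,2,3,6,7$;
\item $e_3$ passes in front of legs $1,2,3,4$, and $e_4$ passes behind them.
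\end{itemize}
Thus $e_3$ and $e_4$ form a \emph{noose} around the first four legs.  Write $\kappa$ for the string containing the lasso and $u_{27},u_{34},u_{56}$ for the others.  The only minimum of $T$ is the point $(\frac92,1)$ of $\kappa$.  Let $T'=\kappa\cup u_{27}$.  This tangle has four legs, and its noose surrounds the first two.

To obtain $k$, attach one upside-down copy of $T'$ to feet $1,\dots,4$ of $T$ and another to feet $5,\dots,8$.  Reflect the first copy from left to right, so that the two new nooses surround the strands leading to feet $3,4$ and to feet $5,6$.  Draw the copies on opposite sides of the line $x=\frac92$, and lengthen the legs of the left copy until the rest of it lies wholly below the right copy.  Finally, round the corners and perturb to make the critical values distinct.

From bottom to top, the level spheres meet $k$ in
\[ 2,\ 4,\ \mathbf{6},\ 4,\ 6,\ 8,\ \mathbf{10},\ 8,\ \mathbf{10},\ 8,\ 6,\ 4,\ 2 \]
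points.  Hence $w(k)=78$, and there are three thick levels $A_0,A_1,A_2$, marked in bold, separated by thin levels $B_1,B_2$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=.48cm,line width=.8pt,line join=round]
\draw (8,0)--(8,5)--(0,4)--(0,3)--(4.5,2)--(4.5,1)
  --(-1,2)--(-1,5)--(8,6)--(8,7) arc (0:180:3.5);
\draw (7,7) arc (0:180:2.5);
\draw (4,7) arc (0:180:.5);
\draw (6,7) arc (0:180:.5);
\foreach \x in {1,...,7} {\draw[ov] (\x,0)--(\x,7);}
\draw[ov] (3.5,5.5)--(5.5,5.722);
\draw[ov] (3.5,4.4375)--(5.5,4.6875);
\draw[ov] (.45,2.9)--(4.32,2.04);
\foreach \x in {1,...,4} {\draw (\x,0)--(\x,-7.3);}
\begin{scope}[shift={(4,0)},yscale=-.8]\smalltangle\end{scope}
\begin{scope}[shift={(5,-7.3)},xscale=-1,yscale=-.8]\smalltangle\end{scope}
\foreach \z/\nm in {3.5/{A_2},0/{B_2},-2.8/{A_1},-7.3/{B_1},-10.1/{A_0}}
  {\draw[gray,thin,dashed] (-1.4,\z)--(8.6,\z);
   \node[right] at (8.6,\z) {$\nm$};}
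\foreach \x in {1,...,8} {\node at (\x+.17,6.8) {\tiny $\x$};}
\node at (2.5,5.85) {\small $e_1$};
\node at (6.5,4.3) {\small $e_2$};
\node at (3.5,2.7) {\small $e_3$};
\node at (2.5,.85) {\small $e_4$};
\node at (8.25,2) {$a$};
\node at (-.25,2.9) {$b$};
\node at (-1.25,4.3) {$c$};
\node at (.75,.7) {$a$};
\end{tikzpicture}
\caption{The position $k$, made from $T$ and two copies of $T'$.  The letters $a,b,c$ give the coloring of $\kappa$.}
\label{unknotfig}
\end{figure}

\begin{thm}\label{unknot}
The embedding $k$ is a position of the unknot, and all its thick levels are strongly irreducible.  It is therefore a local minimum of the width complex that is not a global minimum.
\end{thm}
\begin{proof}
The unknot has width $2<78$, so the following two claims suffice.

\medskip
\textbf{Claim 1}: \emph{$k$ is the unknot.}  The left copy of $T'$, together with the parts of legs $1,\dots,4$ below $A_2$, lies in a thin box that hangs through the noose of $T$.  The boundary of the box meets $k$ only in four points of its top face.  Slide $e_3$ down the front of the box, under it, and up the back.  Now $e_3$ and $e_4$ both pass behind the legs.  Since $e_1$ and $e_2$ also pass on the same side of each leg, the whole lasso retracts onto leg 8 by Reidemeister II moves.

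The noose of each copy of $T'$ now surrounds the two sides of a plain arch, $u_{34}$ or $u_{56}$.  Slide its edge $e_3$ over the top of that arch in the same way, and retract its lasso.  The resulting diagram has no crossings.  Its upper arcs join the feet in the four original pairs, and its lower arcs join them in the pairs $\{1,4\},\{2,3\},\{5,8\},\{6,7\}$.  So it is a single circle, visiting the feet in the order $1,8,5,6,7,2,3,4$.

\medskip
\textbf{Claim 2}: \emph{$A_0$, $A_1$ and $A_2$ are strongly irreducible.}  The level $A_2$ is the thick level of $T$, and $A_0$ is that of a reflected copy of $T'$.  A reducing pair at $A_1$ would remain one after the four vertical strands on the left were erased, so it too would give a reducing pair for $T'$.  By Lemma \ref{catch}, applied to $T$ and to $T'$, it is enough to show that $\kappa$ catches $u_{27}$, $u_{34}$ and $u_{56}$.

Let $a,b,c$ be the three transpositions in $S_3$, and label the diagram of $\kappa$ alone as follows.  Start at foot 8 with $a$.  Change to $b$ where $e_2$ passes behind leg 1, to $c$ where $e_4$ passes behind leg 1, and back to $a$ where leg 1 passes behind $e_3$.  At each of these three crossings all three labels appear.  At the only other crossing, between $e_1$ and leg 1, all labels are $c$.  Both ends of $\kappa$ have label $a$, so we may join them below $\partial H$ to obtain a 3-colored knot diagram (of a trefoil).

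By the Wirtinger presentation \cite[Section 3D]{rolf}, such a coloring defines a homomorphism from the knot group to $S_3$: a loop based in front of the diagram is sent to the product, in order, of the labels of the arcs it passes behind.  Take the base point in $\partial H$, and let
\[ \rho:\pi_1(H-\kappa)\to S_3 \]
be the induced map.  The group of the annulus $\partial H-\kappa$ is generated by a loop around a foot of $\kappa$, so its image is $\{1,a\}$.

Make each remaining string into a loop by joining its feet to the base point within $\partial H$, in front of the diagram.  If the string were not caught, $\rho$ would send this loop into $\{1,a\}$.  To the right of leg 1, the edges $e_1,e_2,e_3$ have labels $c,a,b$.  Reading each string from its left foot, we get
\[ \rho(u_{27})=b,\qquad \rho(u_{34})=b(ca)b,\qquad \rho(u_{56})=ac. \]
The first is a transposition other than $a$, and the other two are 3-cycles.  Hence all three strings are caught.
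\end{proof}

No directed edge leaves $k$, so this settles Questions A and B.  Scharlemann's version, which concerns generic isotopies, follows as well.  Until the width first changes during such an isotopy of $k$, the only events are exchanges in height of two maxima or of two minima.  The thick and thin levels are carried along, so the thick levels stay strongly irreducible.  Just before a maximum cancels with a minimum or drops below one, small disks at these two points would form a reducing pair.  Thus the first change in width must be an increase.

\section{Local minima for an arbitrary knot}
We finish with Zupan's stacking argument.

\begin{cor}
For every knot $K$, the width complex of $K$ has infinitely many local minima that are not global minima.
\end{cor}
\begin{proof}
Let $k_0$ be a thin position of $K$ if $K$ is nontrivial, and let $k_0=k$ otherwise.  Then $k_0$ has more than two critical points, and all its thick levels are strongly irreducible.

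Suppose that $k_n$ is a position of $K$ with these two properties.  Remove the ball above a level just below its highest maximum.  From a copy of $(S^3,k)$, remove the ball below a level just above the lowest minimum.  Stacking what remains of $k$ on what remains of $k_n$ gives a position $k_{n+1}$ of the connected sum of $K$ with the unknot, that is, of $K$.

In a position of a knot with more than two critical points, the highest two are maxima and the lowest two are minima.  So the gluing sphere is a thin level of $k_{n+1}$, and each piece for $k_{n+1}$ is a piece for $k_n$ or for $k$, possibly with one of the two balls removed.  A reducing pair for $k_{n+1}$ would thus be one for $k_n$ or for $k$, and there is none.

By induction every $k_n$ is a local minimum.  Since
\[ w(k_{n+1})=w(k_n)+w(k)-2=w(k_n)+76, \]
these vertices are distinct, and none with $n\geq1$ is a global minimum.
\end{proof}

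\end{document}
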